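\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\Hi}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rank}}
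\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\RC}{\operatorname{RC}}

\begin{document}

\title[Jordan types and rigged configurations]{Jordan types and rigged configurations:\\ a Robinson-Schensted-Knuth correspondence for quivers and multiple flags}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By work of Spaltenstein, Steinberg and Rosso, the Robinson-Schensted-Knuth correspondence computes the Jordan types of a general conormal vector at a pair of flags. We prove the corresponding theorem for every quiver without loops, of finite, tame or wild type. On a general module in a component of Lusztig's nilpotent variety, the Jordan type of a general combination of closed paths at a vertex is the transpose of the partition which the rigged configuration of the component has at that vertex. We deduce a correspondence for any number of partial flags, and we show that the partitions in the Kerov-Kirillov-Reshetikhin bijection are given by Jordan types on orbital varieties.
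\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The Robinson-Schensted-Knuth correspondence (RSK) solves a problem in linear algebra. Take two flags in a vector space and a general nilpotent operator that lowers both of them. The Jordan types of its restrictions to the subspaces of the flags form two tableaux, and these are the tableaux that RSK attaches to the relative position of the flags. This is due to Spaltenstein and Steinberg for complete flags (see \cite{Sp}, \cite{St}) and to Rosso for partial flags (see \cite[Theorem 4.1]{R}).

Other situations have been treated one at a time, each with its own algorithm. For two flags and a line there is the mirabolic correspondence of \cite{T} and \cite{R}, and related constructions appear in \cite{HT}, \cite{FN} and \cite{N}.

The classic and the mirabolic problem are the cases of type $A$ and $D$ of a question that makes sense for any quiver. The conormal variety becomes Lusztig's variety of nilpotent modules over the preprojective algebra, and the nilpotent operator becomes a linear combination of closed paths at a vertex, which we call a \emph{cycle}. What is the Jordan type of a general cycle on a general module in a given irreducible component? For a star-shaped quiver this is a question about nilpotent operators $x_1,\ldots,x_k$ with sum zero, each lowering its own flag.

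\subsection{}
We answer this question for all quivers without loops. The objects that replace pairs of tableaux are the \emph{rigged configurations}, which Kerov, Kirillov and Reshetikhin introduced in the study of the Bethe ansatz (see \cite{KKR}). A rigged configuration consists of a partition $\nu^a$ for each vertex $a$, with an integer, the rigging, attached to each row.

The components of Lusztig's variety form the crystal $B(\infty)$ (see \cite{KS}). Salisbury and Scrimshaw, building on \cite{Sc}, gave a model of the same crystal by rigged configurations (see \cite{SS1}, \cite{SS2}). So every component $Z$ has a rigged configuration, which is computed by a short algorithm that adds one box at a time. Our main result, Theorem \ref{main}, is that
$$\text{Jordan type of a general cycle at $a$ on a general module in $Z$}\ =\ (\nu^a)^t .$$
The riggings are also determined by a general module: they are the degrees of some sheaves on $\PP^1$ that we attach to it (Theorem \ref{degrees}). It was suggested in \cite[\S1]{SS3} that rigged configurations carry more geometry than their definition shows, and these theorems identify such a geometry.

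\subsection{}
We give two applications. Theorem \ref{flags} is an RSK correspondence for any number of partial flags, whose shape is the Jordan type of $c_1x_1+\ldots+c_kx_k$ for general scalars $c_i$. For all the multiple flag varieties of finite type of \cite{MWZ}, it is a bijection between orbits and rigged configurations. For two flags, the partitions $\nu^a$ are the transposes of the shapes that make up the two RSK tableaux.

Theorem \ref{kkr} concerns a single standard tableau $T$ and the original bijection of \cite{KKR}. It expresses all the partitions that this bijection attaches to $T$ as Jordan types. For example, let $x$ be a general matrix in the orbital variety of $T$ and let $D$ be a general diagonal matrix. Then the columns of the Jordan type of $xD$, after the first one, are the parts of $\nu^1$. These are the soliton lengths of the corresponding state of the box-ball system (see \cite{KOSTY}).

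Jordan types have been used before to parametrize quiver representations and components of quiver varieties, in minuscule situations (see \cite{GPT}, \cite{DEKM}). The operators in those papers are endomorphisms of a module. Ours are elements of the algebra acting on it.

\subsection{}
The proof has three steps. In Section \ref{secsurf} we realize nilpotent modules as sheaves on a configuration of rational curves in a symplectic surface. In Dynkin type this is the McKay correspondence of \cite{KV}. In general it is an instance of formality for $2$-Calabi-Yau categories (see \cite{VdB}, \cite{D}), and we include a proof because our surface need not be algebraic. The surface provides some special cycles. In Section \ref{secsheaves} we compute their Jordan types, using the description of the global nilpotent cone in \cite{MS} and \cite{B} and a dimension count in the style of \cite{Scho}. In Section \ref{secgen} we show that no cycle has a larger Jordan type, by counting the zeros and poles of a resolvent. The applications are in Section \ref{secapp}, and Appendix \ref{append} contains an example.

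\section{Nilpotent Varieties and Rigged Configurations}\label{notat}
We work over $\C$. A property holds for a \emph{general} point of an irreducible variety or stack if it holds on a dense open subset.

For a partition $\theta$, we write $\theta^t$ for its transpose and we set
$$Q_\ell(\theta)=\theta_1+\ldots+\theta_\ell .$$
The dominance order is defined by $\theta\leq\theta'$ if $Q_\ell(\theta)\leq Q_\ell(\theta')$ for all $\ell$. The rows of the Jordan type of a nilpotent operator are the sizes of its blocks. In an irreducible family of nilpotent operators, the general Jordan type dominates all the others. The Jordan type on an invariant subspace, or on a quotient, is contained in the Jordan type on the whole space.

\subsection{Preprojective Algebras}
Let $\Gamma$ be a finite graph without loops, with vertex set $I$ and with $n_{ab}$ edges between $a$ and $b$. Each edge gives two opposite arrows $h$, $\bar h$, and we fix signs $\sgn(h)=-\sgn(\bar h)\in\{\pm1\}$. Paths are composed like maps, and $1_a$ is the path of length zero at $a$. The \emph{preprojective algebra} $\Pi$ is the quotient of the path algebra by the ideal generated by
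$$\varrho=\sum_h\sgn(h)\,h\bar h .$$
We let $\Pi_n$ be the quotient of $\Pi$ by the paths of length at least $n$. By a \emph{module} we always mean a finite dimensional module over some $\Pi_n$. We write $M_a=1_aM$, and $S_a$ is the simple module at $a$.

Let $\Lambda_v$ be the variety of modules of dimension vector $v=(v_a)$, with its action of $G_v=\prod_a\gl_{v_a}$. It is equidimensional (see \cite[\S12]{L}), and the quotient stack has dimension
\begin{equation}\label{dim}\dim[\Lambda_v/G_v]=\frac12\sum_{a,b}n_{ab}v_av_b-\sum_av_a^2.\end{equation}

By \cite[\S5]{KS}, the irreducible components of all the $\Lambda_v$ form the crystal $B(\infty)$ of the Kac-Moody algebra of $\Gamma$, with its two sets of operators $e_a,f_a$ and $e_a^*,f_a^*$. Every component is obtained from the point $\Lambda_0$ by applying operators $f_a$. If $M$ is general in a component $Z$, then
$$\eps_a(Z)=\dim\Hom(M,S_a),\qquad \eps_a^*(Z)=\dim\Hom(S_a,M).$$
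If $\eps_a(Z)>0$, the kernel of a general map $M\to S_a$ is a general module in $e_aZ$. (Indeed, by the construction of the crystal, $Z$ and $e_aZ$ consist generically of the extensions of $S_a^{\oplus\eps}$ and of $S_a^{\oplus(\eps-1)}$ by modules in $e_a^{\eps}Z$, where $\eps=\eps_a(Z)$.) Dually, if $\eps_a^*(Z)>0$, the cokernel of a general map $S_a\to M$ is a general module in $e_a^*Z$.

\begin{defn}A \emph{cycle} at $a$ is a linear combination of paths of positive length from $a$ to $a$. It acts nilpotently on $M_a$. We let $\theta^a(Z)$ be the Jordan type of a general cycle at $a$ acting on $M_a$, for general $M\in Z$.\end{defn}

Here the cycles can be taken in $\Pi_n$ for any large $n$, so that they form a finite dimensional space.

\subsection{Rigged Configurations}
A \emph{string} is a pair of integers $(\ell,r)$ with $\ell>0$. We call $\ell$ its \emph{length} and $r$ its \emph{rigging}. A \emph{rigged configuration} is a finite multiset of strings for each $a\in I$. The lengths of the strings at $a$ form a partition $\nu^a$. The \emph{vacancy numbers} are
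\begin{equation}\label{vac}p^a_\ell=\sum_bn_{ab}\,Q_\ell\big((\nu^b)^t\big)-2\,Q_\ell\big((\nu^a)^t\big),\end{equation}
and the \emph{corigging} of a string $(\ell,r)$ at $a$ is $p_\ell^a-r$.

\begin{defn}\label{ops}Add the empty string $(0,0)$ to the strings at $a$, and let $r\leq0$ be the smallest rigging at $a$. We set $\eps_a=-r$.
\begin{itemize}
\item The operator $f_a$ takes a longest string $(\ell,r)$ at $a$ with this rigging and replaces it by $(\ell+1,r-1)$.
\item If $r<0$, the operator $e_a$ takes a shortest string $(\ell,r)$ at $a$ with this rigging and replaces it by $(\ell-1,r+1)$.
\end{itemize}
In both cases the riggings of all the other strings, at all vertices, are changed so that their coriggings stay the same, and strings of length zero are discarded. We define $\eps_a^*$, $f_a^*$, $e_a^*$ in the same way, with the roles of riggings and coriggings exchanged.
\end{defn}

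Let $\RC(\infty)$ be the set generated from the empty configuration by the $f_a$. By \cite{SS1} and \cite{SS2} it is a crystal isomorphic to $B(\infty)$, and by \cite[\S4]{SS3} the isomorphism also respects $\eps_a^*$, $e_a^*$, $f_a^*$. We thus have a bijection from components to $\RC(\infty)$,
$$Z=f_{a_m}\cdots f_{a_1}\Lambda_0\quad\longmapsto\quad\rc(Z)=f_{a_m}\cdots f_{a_1}\emptyset .$$
We write $\nu^a(Z)$ for the partitions of $\rc(Z)$. We can now state the main result.

\begin{thm}\label{main}For every graph $\Gamma$ without loops, every irreducible component $Z$ of $\Lambda_v$ and every vertex $a$, we have
$$\theta^a(Z)=\nu^a(Z)^t .$$
If $\Gamma$ is a star with center $a$, then a general linear combination of the closed paths of length two at $a$ already has this Jordan type on a general module in $Z$.\end{thm}

By a star with center $a$ we mean a tree in which all the other vertices have at most two neighbors. The proof takes up the next three sections.

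\section{Modules as Sheaves on a Surface}\label{secsurf}
\subsection{The Surface}
For each vertex $a$, let $C_a$ be a copy of $\PP^1$. For each edge at $a$ choose a point of $C_a$ and an affine coordinate $t$ centered at it, in such a way that the discs $|t|\leq2$ are disjoint. Let $\xi$ be the fiber coordinate of $T^*C_a$ dual to $t$. Choose a Hermitian norm on $T^*C_a$ that equals $|\xi|$ over these discs, and let $U_a$ be the open unit disc bundle.

For each edge between $a$ and $b$, glue $U_a$ to $U_b$ along the two bidiscs $|t|,|\xi|<1$ that belong to the edge, by the map $(t,\xi)\mapsto(\xi,-t)$. This map preserves $dt\wedge d\xi$. We obtain a complex surface $X$ with a holomorphic symplectic form $\omega$. It contains the nodal curve $C=\bigcup C_a$, whose dual graph is $\Gamma$.

By a \emph{sheaf} on $X$ we mean a coherent sheaf with support in $C$. Such a sheaf lives on a finite thickening of $C$, which is a projective curve, so by GAGA we can treat it algebraically. It is \emph{pure} if it has no nonzero subsheaf with finite support. We let $\Ss_a=\OO_{C_a}(-1)$.

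\begin{prop}\label{functor}There is an exact and fully faithful functor $\Phi$ from modules to pure sheaves on $X$ such that $\Phi(S_a)=\Ss_a$.\end{prop}
\begin{proof}
Choose a divisor $\Delta_a$ on $X$ that meets $C_a$ transversally in one point, for example a general fiber of $U_a$. The complex $L_a=[\OO(-C_a-\Delta_a)\to\OO(-\Delta_a)]$ resolves $\Ss_a$. For $i=0,1,2$, the spaces $\Ext^i(\Ss_a,\Ss_b)$ have dimensions $\delta_{ab}$, $n_{ab}$, $\delta_{ab}$. Since the $L_a$ are exact outside the compact set $C$, these spaces are computed by the dg algebra (without unit) of compactly supported Dolbeault forms
$$\Al=\bigoplus_{a,b}A_c^{0,\bullet}\big(X,\mathcal{H}om(L_a,L_b)\big).$$
The functional $\tau(u)=\int_X\omega\wedge\operatorname{str}(u)$ on $\Al^2$ vanishes on coboundaries and satisfies $\tau(uu')=-\tau(u'u)$ for $u,u'\in\Al^1$. By Serre duality it gives a perfect pairing on cohomology.

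We can therefore represent bases of $H^1(\Al)$ and $H^2(\Al)$ by cocycles $\alpha_h$ (from $L_a$ to $L_b$, for each arrow $h:a\to b$) and $\beta_a$ (from $L_a$ to $L_a$) with
$$\tau(\alpha_h\alpha_{h'})=\sgn(h)\delta_{h',\bar h},\qquad\tau(\beta_a)=1.$$
Choose a projection $\pi$ onto representatives of the cohomology, including these, and a homotopy $\eta$ with $1=\pi+d\eta+\eta d$, both preserving the summands of $\Al$.

Let $P$ be the completed path algebra and $\m$ its ideal generated by the arrows. All ideals and spans in $P$ are taken to be closed. The equation $\alpha=\sum_h\alpha_h\otimes h-\eta(\alpha^2)$ has a unique solution $\alpha=\sum_p\alpha_p\otimes p$, where $p$ runs over paths of positive length and $\alpha_p\in\Al^1$. Write $\pi(\alpha^2)=\sum_a\beta_a\otimes r_a$, and let $J$ be the ideal generated by the $r_a\in1_aP1_a$. The element $\Theta=d\alpha+\alpha^2$ satisfies
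$$\Theta=\pi(\alpha^2)+\eta\, d(\alpha^2)=\sum_a\beta_a\otimes r_a+\eta(\Theta\alpha-\alpha\Theta).$$
By iteration, $\Theta$ has coefficients in $J$, and it agrees with $\sum\beta_a\otimes r_a$ modulo $\m J+J\m$. Hence $\tau(\Theta)$ generates $J$.

\begin{claim}There is an automorphism of $P$, equal to the identity modulo $\m^2$, that takes $\tau(\Theta)$ to $\varrho$.\end{claim}
We have
$$\tau(\Theta)=\tau(\alpha^2)=\frac12\sum_{p,q}\tau(\alpha_p\alpha_q)\,[p,q].$$
This is a sum of commutators of paths in opposite directions, with quadratic part $\varrho$. Because $[pp',q]=[p,p'q]+[p',qp]$, the lowest term of $\tau(\Theta)-\varrho$ has the form $\sum_h[h,u_h]$, where $u_h$ is a combination of paths parallel to $\bar h$ of some length $m\geq2$. The substitution $\bar h\mapsto\bar h-\sgn(h)u_h$ removes this term and gives again a sum of commutators of the same kind. Repeating this and passing to the limit proves the claim.

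We can thus identify our modules with the finite dimensional nilpotent $P/J$-modules. For such a module $M$, add the operator $\alpha$ to the differential of the complex of sheaves $\bigoplus_a\mathcal{A}^{0,\bullet}(L_a)\otimes M_a$. The result is a complex of $\OO_X$-modules because $\Theta$ acts by zero. A composition series of $M$ filters it by Dolbeault resolutions of the $\Ss_a$. So its cohomology is a coherent sheaf $\Phi(M)$ in degree zero, which is an iterated extension of the $\Ss_a$, and $\Phi$ is exact.

Since the linear term of $\alpha$ is $\sum\alpha_h\otimes h$, the functor $\Phi$ is bijective on $\Hom$ and on $\Ext^1$ between simple modules. By the five lemma and induction on length, it is bijective on $\Hom$ and injective on $\Ext^1$ for all pairs of modules.
\end{proof}

By exactness, $\Phi(M)=\Phi(\Pi_n)\otimes_{\Pi_n}M$ for any $\Pi_n$-module $M$. In particular, the sheaves $\Phi(M)$ form an algebraic family over $\Lambda_v$.

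\subsection{Cycles Coming from the Surface}
Let $t$ be a point of $C_a$ which is not a node, let $\Delta$ be the fiber of $U_a$ over $t$, and let $\xi$ be a linear coordinate on $\Delta$. We fix a large $n$.

\begin{lem}\label{fiber}There is a cycle $N_t$ at $a$ such that, for every $\Pi_n$-module $M$, the space $H^0(\Phi(M)\otimes\OO_\Delta)$ with the operator $\xi$ is isomorphic to $M_a$ with the operator $N_t$.

If $\Gamma$ is a star with center $a$, we can choose $X$ and $\Phi$ so that every $N_t$ is a linear combination of paths of length two.\end{lem}
\begin{proof}
The functor $M\mapsto H^0(\Phi(M)\otimes\OO_\Delta)$ is exact, because an equation of $\Delta$ is a nonzerodivisor on pure sheaves. So it is the tensor product with a projective right $\Pi_n$-module. Its value on $S_b$ has dimension $\delta_{ab}$, hence this module is $1_a\Pi_n$. The natural endomorphism $\xi$ is then given by an element $N_t\in1_a\Pi_n1_a$, which is a cycle because it kills $S_a$.

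Now let $\Gamma$ be a star with center $a$. For $b\neq a$, put the nodes of $C_b$ among the points $0,\infty$ and take the norm to be invariant under rotation. Let the circle act on $U_a$ by scaling the fibers. This action extends to $X$, one curve at a time along each leg, because rotations of $C_b$ and scalings of the fibers of $U_b$ together give all the diagonal rotations of a bidisc. Both $\omega$ and the coordinate $\xi$ on $\Delta$ have weight one. For $b\neq a$ we take $\Delta_b$ to be the neighbor of $C_b$ towards the center, so that all the $L_b$ are equivariant.

Replace $\Al$ by the sum of its weight spaces, which has the same cohomology, and make all the choices in Proposition \ref{functor} homogeneous. Give the arrow $h$ the weight opposite to that of $\alpha_h$, so that $\alpha$ is invariant. Since $\tau(\alpha_h\alpha_{\bar h})\neq0$, the weights of $h$ and $\bar h$ add up to one. As $\Gamma$ is a tree, a closed path of length $2m$ has weight $m$. In particular $\tau(\Theta)$, which has weight one, is equal to $\varrho$. The projective module above is now graded, and $\xi$ raises weights by one. With a homogeneous generator for it, $N_t$ has weight one.
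\end{proof}

\section{Rigged Configurations from Sheaves}\label{secsheaves}
In this section we read $\rc(Z)$ from the sheaf $\Phi(M)$. We first deal with one curve, and then with the nodes.

\subsection{Filtered Sheaves on $\PP^1$}
Consider filtered coherent sheaves $0=W_0\subset W_1\subset\ldots\subset W_s=W$ on $\PP^1$, where the ranks and degrees of the $W_j$ are fixed. They form an irreducible stack (see \cite[\S2.2]{B}). We set $r_j=\deg(W/W_{j-1})$.

\begin{lem}\label{filt}Suppose that $\eps=\dim\Hom(W,\OO(-1))$ is positive for general $W$. For a general pair $(W,\psi)$ with $\psi:W\to\OO(-1)$, let $k$ be the least index with $\psi(W_k)\neq0$, and write $\psi(W_j)\simeq\OO(-1-z_j)$ for $j\geq k$. Then:
\begin{enumerate}[(a)]
\item $r_k=-\eps$, and $r_j\geq-\eps$ for all $j$, with strict inequality for $j>k$;
\item $W/W_{k-1}$ is locally free;
\item $z_j=0$ whenever $\rk(W_j/W_{k-1})\geq2$.
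\end{enumerate}
\end{lem}
\begin{proof}
View filtered sheaves as representations of a linear quiver in coherent sheaves. The $\Ext$ groups of two of them fit in a long exact sequence with the maps
$$\bigoplus_j\Ext^i(A_j,B_j)\to\bigoplus_j\Ext^i(A_{j-1},B_j)$$
(see \cite{GK}). For $i=1$ this map is onto, since $A_{j-1}\subset A_j$ and we are on a curve. So $\Ext^2(A,B)=0$ and the Euler form is
$$\langle A,B\rangle=\sum_j\chi(A_j/A_{j-1},B_j).$$
Therefore the filtered sheaves with the invariants of $A$ form a stack of dimension $-\langle A,A\rangle$, and the extensions $0\to A\to W\to B\to0$ with given ends form a stack of dimension $-\langle B,A\rangle$.

For a general pair $(W,\psi)$, let $A=\ker\psi$ and $B=\im\psi$, with the induced filtrations. The pair is determined by the extension and by the embedding $B\to\OO(-1)$, which depends on $z_s+1$ parameters. Hence
$$-\langle W,W\rangle+\eps\leq-\langle A,A\rangle-\langle B,B\rangle-\langle B,A\rangle+z_s+1,$$
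that is $\eps\leq\langle A,B\rangle+z_s+1$. By Riemann-Roch, $\chi(G,\OO(-1-z))=-\deg G-z\rk G$. Also $A_{k-1}=W_{k-1}$, so $\deg(A/A_{k-1})=r_k+1+z_s$. We get
\begin{equation}\label{count}\eps\leq-r_k-\sum_{j\geq k}z_j\rk(A_j/A_{j-1}).\end{equation}
On the other hand, for all $j$,
\begin{equation}\label{rr}\eps\geq\dim\Hom(W/W_{j-1},\OO(-1))\geq\chi(W/W_{j-1},\OO(-1))=-r_j.\end{equation}
So $r_k=-\eps$ and every term of the sum in \eqref{count} is zero. If $r_j=-\eps$, then by \eqref{rr} every map to $\OO(-1)$ vanishes on $W_{j-1}$, so $j\leq k$. This proves (a). Equality in \eqref{rr} for $j=k$ gives $\Ext^1(W/W_{k-1},\OO(-1))=0$, which implies (b). In case (c), some $A_i/A_{i-1}$ with $k\leq i\leq j$ has positive rank, so $0=z_i\geq z_j\geq0$.
\end{proof}

\subsection{One Curve}
A pure sheaf with support in $C_a$ is the same as a Higgs bundle on $\PP^1$, that is a vector bundle $\E$ with a nilpotent map $\varphi:\E(2)\to\E$. The sheaf $\Ss_a$ is $\OO(-1)$ with $\varphi=0$. Let $\K_j\subset\E$ be the kernel of $\varphi^j:\E\to\E(-2j)$, and let $s$ be the least index with $\K_s=\E$. For $1\leq j\leq s$ we define $\T_j$ by the exact sequence
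\begin{equation}\label{tj}0\to(\E/\K_j)(2)\stackrel{\varphi}{\longrightarrow}\E/\K_{j-1}\to\T_j\to0 .\end{equation}
If $W=\coker\varphi$ and $W_j$ is the image of $\K_j$, then $\T_j=W/W_{j-1}$.

\begin{defn}The \emph{strings} of $\E$ are the pairs $(\nu_j,r_j)=(\rk\T_j,\deg\T_j)$.\end{defn}

The partition $\nu=(\nu_1,\ldots,\nu_s)$ is the transpose of the Jordan type of $\varphi$ at a general point of $\PP^1$.

We will use the following result of Schiffmann, Mozgovoy and Bozec (see \cite[Proposition 5.2]{MS} and \cite[\S2.2]{B}). The nilpotent Higgs sheaves of rank $v$ on a curve of genus $g$, for which the $\T_j$ have given ranks and degrees, form a smooth irreducible stack of dimension $(g-1)v^2$. Its map to the stack of filtered sheaves $W$ is an iterated vector bundle stack. So the Higgs bundles on $\PP^1$ with a given sequence of strings $\sigma$, if there are any, form an irreducible stack $\Hi_\sigma$ of dimension $-v^2$, and a general one has general $W$.

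\begin{prop}\label{onecurve}Let $\E\in\Hi_\sigma$ and $\psi:\E\to\Ss_a$ be general, and suppose that $\psi$ is surjective. Then the strings of $\E'=\ker\psi$ are obtained from those of $\E$ by the operator $e_a$ for the graph with one vertex. The operator $f_a$ takes them back to the strings of $\E$.\end{prop}
\begin{proof}
We have $\Hom(\E,\Ss_a)=\Hom(W,\OO(-1))$, so Lemma \ref{filt} applies, with $z_s=0$. Since $W_k/W_{k-1}$ has positive rank, $\nu_{k+1}<\nu_k$, where we put $\nu_{s+1}=0$. By part (a), the string selected by $e_a$ is $(\nu_k,r_k)$. So $e_a$ replaces it by $(\nu_k-1,r_k+1)$, adds $2$ to $r_j$ for $j<k$, and leaves the other strings unchanged.

Now we compute the strings $(\nu'_j,r'_j)$ of $\E'$. There are exact sequences
$$0\to\E'/\K'_j\to\E/\K_j\to\OO(-1)/\psi(W_j)\to0,$$
whose last term is $\OO(-1)$ for $j<k$ and is torsion of length $z_j$ for $j\geq k$. Together with \eqref{tj}, they give $\nu_j'=\nu_j-\delta_{jk}$ and
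$$r'_j=\left\{\begin{array}{lcl}r_j+2&\text{ if }&j<k\\ r_k+1+z_k&\text{ if }&j=k\\ r_j-z_{j-1}+z_j&\text{ if }&j>k.\end{array}\right.$$
Let $m\leq s$ be the last index with $\nu_m\geq\nu_k-1$. For $j\geq m$, either $j=s$ or $W_j/W_{k-1}$ has rank at least two, so $z_j=0$. For $k\leq j<m$, the sheaf $W_j/W_{k-1}$ is a line bundle by part (b). It has degree $r_k-r_{j+1}$ and $\psi$ is injective on it, so $z_j=r_{j+1}-r_k-1$. Therefore
$$(r'_k,\ldots,r'_{m-1},r'_m)=(r_{k+1},\ldots,r_m,r_k+1),\qquad r_j'=r_j\quad\text{ for }j>m.$$
The strings of $\E'$ with indices $k,\ldots,m$ all have length $\nu_k-1$, so as a multiset this is the result of $e_a$. If $\nu_k=1$, then $k=s$ and $\T_k\simeq\OO(-1)$, so the discarded string is $(0,0)$.

Finally, all the new riggings are at least $r_k+1$, and those of the strings longer than $\nu_k-1$ are at least $r_k+2$. So $f_a$ selects $(\nu_k-1,r_k+1)$.
\end{proof}

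\subsection{The Nodes}
Let $E$ be a pure sheaf on $X$. We let $E^a$ be its largest subsheaf supported on $C_a$, and $E_a$ its quotient by the largest subsheaf supported on the other curves. Both are Higgs bundles, and $E^a\to E_a$ is an isomorphism away from the nodes.

\begin{defn}We let $\rc(E)$ be the rigged configuration whose strings at $a$ are the strings of $E_a$.\end{defn}

\begin{lem}\label{nodes}Let $M$ be general in a component $Z$, and let $E=\Phi(M)$. For every vertex $a$:
\begin{enumerate}[(a)]
\item $E_a$ is a general point of its stack $\Hi_\sigma$;
\item the lengths and coriggings of the strings of $\rc(E)$ at $a$ depend only on $E^a$.
\end{enumerate}\end{lem}
\begin{proof}
Order the vertices so that $a$ is the last one. For a pure sheaf $E$, let $E_{\leq b}$ be the largest subsheaf supported on $\bigcup_{c\leq b}C_c$, and let $G_b=E_{\leq b}/E_{<b}$. This is a Higgs bundle on $C_b$, and $G_a=E_a$. Fix the strings $\sigma_b$ of each $G_b$, and let $\mathfrak{M}$ be the stack of the pure sheaves with these invariants.

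The sheaves $G_b$ and $E_{<b}$ are pure and their supports have no common component. So $\Hom(G_b,E_{<b})=0$, and $\Ext^1(G_b,E_{<b})$ is the direct sum of the local $\Ext^1$ groups at the nodes. A node of $C_b\cap C_c$ with $c<b$ contributes $v_bv_c$ to the dimension, where $v_b=\rk G_b$. Thus $\mathfrak{M}$ is an iterated vector bundle over $\prod_b\Hi_{\sigma_b}$. It is irreducible, and its dimension is given by \eqref{dim}.

On a dense open subset of $Z$ the strings of the $G_b$ are constant, and $\Phi$ gives a map from a dense open substack of $[Z/G_v]$ to one such $\mathfrak{M}$. Since $\Phi$ is fully faithful, this map is injective on isomorphism classes and bijective on automorphisms. The dimensions agree, so it is dominant. This proves (a), and it allows us to assume that $E$ is general in $\mathfrak{M}$.

Let $\vartheta^b$ be the Jordan type of $G_b$ at a general point of $C_b$.
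\begin{claim}Let $p\in C_b\cap C_c$ be a node, and let $y_b$, $y_c$ be local equations of the two curves. Then
$$E_p\simeq\bigoplus_i\OO_p\big/\big(y_b^{\vartheta_i^b}y_c^{\vartheta_i^c}\big).$$\end{claim}
For general $G_b$, all the sheaves $\T_j$ are locally free at $p$, because automorphisms of $\PP^1$ preserve $\Hi_{\sigma_b}$ and move the torsion away from $p$. Lifting bases of the free modules $W_j/W_{j-1}$ to $\K_j$ then gives a local Jordan basis, so $(G_b)_p\simeq\bigoplus_i\OO_p/(y_b^{\vartheta^b_i})$. The same holds for $G_c$. Say $c<b$, and extend both partitions by zeros to the same length $m$. Then $E_p$ is the cokernel of a matrix
$$\begin{pmatrix}\diag(y_c^{\vartheta^c_i})&g\\0&\diag(y_b^{\vartheta^b_i})\end{pmatrix},$$
where $g$ represents the local extension class. This class is general, so we can assume that the leading principal minors of $g$ do not vanish at $p$.

By localizing at $(y_b)$ and at $(y_c)$, we see that all the minors of size $2m-i$ are divisible by $\prod_{j>i}y_b^{\vartheta_j^b}y_c^{\vartheta_j^c}$. The minor obtained by deleting the columns $1,\ldots,i$ and the rows $m+1,\ldots,m+i$ is this monomial times a unit. So all the ideals of minors are principal. Over a local domain such a matrix has a Smith normal form: one entry divides all the others, we clear its row and column, and we repeat. The monomials determine the diagonal entries, and the claim follows.

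Take a node of $C_a\cap C_b$. By the claim, $E^a$ and $E_a$ are both isomorphic there to $\bigoplus_i\OO_p/(y_a^{\vartheta_i^a})$, and the map between them is $\diag(y_b^{\vartheta_i^b})$. The summands that contribute to $\T_j$ are those with $\vartheta_i^a\geq j$, which are the first $\ell=\rk\T_j$ ones. Adding over the nodes,
$$\deg\T_j(E_a)=\deg\T_j(E^a)+\sum_bn_{ab}Q_\ell(\vartheta^b).$$
By \eqref{vac}, the corigging of the $j$-th string is $-2Q_\ell(\vartheta^a)-\deg\T_j(E^a)$. This proves (b).
\end{proof}

\begin{thm}\label{degrees}If $M$ is general in a component $Z$, then $\rc(\Phi(M))=\rc(Z)$. In particular, for general $t\in C_a$, the cycle $N_t$ has Jordan type $\nu^a(Z)^t$ on $M_a$.\end{thm}
\begin{proof}
We use induction on $\dim M$, the case $M=0$ being trivial. Choose a vertex $c$ with $\eps_c(Z)>0$ and a general map $M\to S_c$. Its kernel $M'$ is general in $e_cZ$. Let $E=\Phi(M)$ and $E'=\Phi(M')$. By Proposition \ref{functor}, $E'$ is the kernel of a surjection which is general in
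$$\Hom(E,\Ss_c)=\Hom(E_c,\Ss_c),$$
and $E'_c$ is the kernel of $E_c\to\Ss_c$. By Lemma \ref{nodes}(a) and Proposition \ref{onecurve}, the strings at $c$ of $\rc(E)$ are those of $f_c\rc(E')$.

For $b\neq c$ we have $E^b=(E')^b$, so by Lemma \ref{nodes}(b) the two configurations have the same lengths and coriggings at $b$. Therefore
$$\rc(E)=f_c\rc(E')=f_c\rc(e_cZ)=\rc(Z).$$
The last statement follows from Lemma \ref{fiber}.
\end{proof}

\section{The Jordan Type of a General Cycle}\label{secgen}
Theorem \ref{degrees} shows that $\nu^a(Z)^t\leq\theta^a(Z)$. It remains to prove that a general cycle is no larger than the special cycles $N_t$.

\subsection{An Inequality}
Riggings at $a$ are at least $-\eps_a$ and coriggings are at least $-\eps_a^*$, so $p^a_\ell\geq-\eps_a-\eps_a^*$ when there is a string of length $\ell$. We show directly that the Jordan types satisfy the same inequality, for every $\ell$.

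\begin{prop}\label{ineq}For every component $Z$, vertex $a$ and $\ell\geq1$,
$$2\,Q_\ell(\theta^a(Z))\leq\sum_bn_{ab}\,Q_\ell(\theta^b(Z))+\eps_a(Z)+\eps^*_a(Z).$$\end{prop}
\begin{proof}
Let $M\in Z$ be general, and write $\theta^b=\theta^b(Z)$. For an arrow $h$ starting at $a$, let $b(h)$ be its target. Put $V=M_a$ and $U=\bigoplus_hM_{b(h)}$. The arrows, with their signs, give maps
$$V\stackrel{\gamma}{\longrightarrow}U\stackrel{\delta}{\longrightarrow}V,\qquad\delta\gamma=0,\qquad\dim\coker\delta=\eps_a(Z),\qquad\dim\ker\gamma=\eps_a^*(Z).$$
The finite dimensional algebra $\mathcal B=\bigoplus_{h,h'}1_{b(h)}\Pi_n1_{b(h')}$ acts on $U$. Its semisimple quotient is $\prod_b\operatorname{Mat}_{n_{ab}}(\C)$, and $\gamma\delta$ comes from its radical. The operators on $V$ given by cycles are exactly the $\delta g\gamma$ with $g\in\mathcal B$.

Take a general $A\in\mathcal B$. It is invertible, $\delta A^{-1}\gamma$ has Jordan type $\theta^a$, and the image of $A$ in the semisimple quotient has distinct eigenvalues. We call these $t_h$, where $t_h$ belongs to the factor $b(h)$. Then
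$$\varphi(t)=\delta(t-A)^{-1}\gamma$$
is nilpotent of Jordan type $\theta^a$ over the field $\C(t)$. Since $\delta\gamma=0$, it vanishes to order at least two at $t=\infty$.

For any $z\in\C$, the element $A+z\gamma\delta$ has the same image as $A$ in the semisimple quotient. Its spectral idempotent for $t_h$ is conjugate to the $h$-th diagonal idempotent modulo the radical, and hence in $\mathcal B$. So the nilpotent part of $A+z\gamma\delta$ on its generalized eigenspace for $t_h$ is conjugate to a cycle acting on $M_{b(h)}$, and its Jordan type is at most $\theta^{b(h)}$.

We now enlarge $U$ to $\tilde U=\coker\delta\oplus U\oplus\ker\gamma$. Extend $\delta$ to a surjection $\tilde\delta$ which is zero on the last summand, and $\gamma$ to an injection $\tilde\gamma$ with no component in the first summand. Extend $A$ by zero to $\tilde A$. This does not change $\varphi(t)$. The operator $\tilde A+z\tilde\gamma\tilde\delta$ is block triangular, with diagonal blocks $0$, $A+z\gamma\delta$, $0$. With $R_0=(t-\tilde A)^{-1}$, its resolvent is
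\begin{equation}\label{res}R=(t-\tilde A-z\tilde\gamma\tilde\delta)^{-1}=R_0+R_0\tilde\gamma\Big(\sum_{j\geq1}z^j\varphi(t)^{j-1}\Big)\tilde\delta R_0,\end{equation}
which is a polynomial in $z$.

\begin{claim}Some minor of $R$ of size at most $\ell$ has degree $Q_\ell(\theta^a)$ in $z$.\end{claim}
The sum in \eqref{res} is $(z^{-1}-\varphi)^{-1}$, whose Smith form over $\C(t)[[z^{-1}]]$ has the entries $z^{\theta^a_i}$. So the largest degree of its minors of size at most $\ell$ is $Q_\ell(\theta^a)$. By the Cauchy-Binet formula, this largest degree does not change when we multiply by the injective matrix $R_0\tilde\gamma$ and the surjective matrix $\tilde\delta R_0$. It does not change either when we add the matrix $R_0$, which is independent of $z$, because the minors of the sum are combinations of minors of the same or smaller size. This proves the claim.

Let $u(t)\neq0$ be the leading coefficient in $z$ of such a minor. In \eqref{res}, the coefficient of $z^j$ vanishes to order at least $2j$ at $t=\infty$. Hence $u$ vanishes there to order at least $2Q_\ell(\theta^a)$.

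A minor of size at most $\ell$ of a resolvent has, at an eigenvalue, a pole of order at most the sum of the $\ell$ largest Jordan blocks for that eigenvalue. We apply this for every value of $z$. It follows that $u$ has a pole of order at most $Q_\ell(\theta^{b(h)})$ at $t_h$, a pole of order at most $\eps_a(Z)+\eps_a^*(Z)$ at $0$, and no other poles. A nonzero rational function has as many zeros as poles, which gives the inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The statement about stars follows from the first statement, Lemma \ref{fiber} and Theorem \ref{degrees}. We prove the first statement by induction on $\sum v_b$. The comparison of four Jordan types below is the one that underlies the growth diagram description of RSK (see \cite{vL}, \cite{BF}).

Let $\theta=\theta^a(Z)$ and $\vartheta=\nu^a(Z)^t$. We know that $\vartheta\leq\theta$.

Suppose that $\eps_c(Z)>0$ or $\eps_c^*(Z)>0$ for some $c\neq a$. Removing $S_c$ from the top or from the socle of a module changes neither $M_a$ nor the action of the cycles on it. The operators $e_c$ and $e_c^*$ do not change $\nu^a$. So we are done by induction. We can therefore assume that the top and the socle of a general $M\neq0$ are concentrated at $a$, so that $\eps=\eps_a(Z)$ and $\eps^*=\eps^*_a(Z)$ are positive.

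Let $V=M_a$. General maps $M\to S_a$ and $S_a\to M$ give a hyperplane $H$ and a line $L$ in $V$. The spaces $H$ and $V/L$ belong to general modules in $e_aZ$ and $e_a^*Z$. We will compare two cycles: a general one, which has type $\theta$ on $V$, and $N_t$ for general $t$, which has type $\vartheta$ on $V$. By induction and Theorem \ref{degrees}, the two have the same type $\mu$ on $V/L$ and the same type $\mu'$ on $H$.

If $L\not\subset H$, then $V=H\oplus L$ and $\theta=\vartheta$. If $\mu\neq\mu'$, then $\theta$ and $\vartheta$ are both the union of the diagrams $\mu$ and $\mu'$. So we assume that $L\subset H$ and $\mu=\mu'$.

Since the choices were general, every map $M\to S_a$ vanishes on $L$. Hence $\eps_a(e_a^*Z)=\eps$, and $H/L$ belongs to a general module in $e_ae_a^*Z$. Our two cycles have the same type $\kappa$ on $H/L$. Say that $\mu$ is obtained from $\kappa$ by adding a box in row $\ell$ and column $k$.

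Let $N$ be either of the two cycles. By comparing ranks on $H$ and $H/L$, we see that $L\subset N^jH$ if and only if $j<k$. In the same way, the type of $N$ on $V$ is obtained from $\mu$ by adding a box in column $k'$, where $L\subset N^jV$ if and only if $j<k'$. Since
$$N^{j+1}V\subset N^jH\subset N^jV,$$
we have $k'=k$ or $k'=k+1$.

Suppose that $\vartheta\neq\theta$. As $\vartheta\leq\theta$, the new box of $\vartheta$ is in column $k$ and that of $\theta$ is in column $k+1$. Column $k$ of $\mu$ has length $\ell$. The columns to its left are longer, because $\vartheta$ is a partition, and the columns to its right are shorter, because $\kappa$ is a partition. This has two consequences. First, the new box of $\theta$ lies in one of the first $\ell$ rows, so
\begin{equation}\label{plusone}Q_\ell(\theta)=Q_\ell(\mu)+1.\end{equation}
Second, $\rc(e_a^*Z)$ has exactly one string of length $\ell$ at $a$.

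This string is the one that $e_a^*$ has just shortened, so its corigging is $1-\eps^*$. It is also the one that $e_a$ shortens next, so its rigging is $-\eps$. Their sum is the vacancy number of $\rc(e_a^*Z)$. For $b\neq a$ we have $\nu^b(e_a^*Z)^t=\theta^b(e_a^*Z)=\theta^b(Z)$, so
$$\sum_bn_{ab}Q_\ell(\theta^b(Z))-2Q_\ell(\mu)=1-\eps-\eps^* .$$
With \eqref{plusone}, this becomes
$$2Q_\ell(\theta)=\sum_bn_{ab}Q_\ell(\theta^b(Z))+\eps+\eps^*+1,$$
which contradicts Proposition \ref{ineq}. Hence $\theta=\vartheta$.\qed

\section{Flags and Tableaux}\label{secapp}
\subsection{RSK for Multiple Flag Varieties}
Let $V$ be a vector space and let $\F=\F^1\times\ldots\times\F^k$ be a product of partial flag varieties of $V$. We write the points of $\F^i$ as $0=F_0^i\subset F_1^i\subset\ldots\subset F^i_{n_i}=V$. The union of the conormal bundles to the $\gl(V)$-orbits in $\F$ is
$$\tilde Y=\{(F^i,x_i)_{1\leq i\leq k}\ |\ x_i(F^i_j)\subset F^i_{j-1}\ \ \forall i,j;\quad x_1+\ldots+x_k=0\}.$$
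We let $Y\subset\tilde Y$ be the subvariety where the algebra without unit generated by $x_1,\ldots,x_k$ is nilpotent.

Let $\Gamma$ be the star with center $0$ whose $i$-th leg has the vertices $(i,n_i-1),\ldots,(i,1)$, going outwards. Let $v_0=\dim V$ and $v_{(i,j)}=\dim F^i_j$.

\begin{thm}\label{flags}
\begin{enumerate}[(a)]
\item The irreducible components of $Y$ are in bijection with the elements of $\RC(\infty)$ that have $|\nu^a|=v_a$ for all $a$ and no negative corigging outside the center.
\item At a general point of a component, a general linear combination $c_1x_1+\ldots+c_kx_k$ has Jordan type $(\nu^0)^t$. So does a general element of the algebra without unit generated by the $x_i$.
\item If $\gl(V)$ has finitely many orbits on $\F$, then $Y=\tilde Y$, so (a) is a bijection between orbits and rigged configurations.
\end{enumerate}\end{thm}
\begin{proof}
Give the inward arrows of $\Gamma$ the sign $+1$. A point of $\tilde Y$ defines a representation of $\Pi$ on the spaces $V$ and $F^i_j$, where the inward arrows act by inclusion and the outward arrows of the $i$-th leg act by $x_i$. A path acts as a product of operators $x_i$, one for each outward step. So the representation is nilpotent exactly on $Y$. This identifies $[Y/\gl(V)]$ with the open substack of $[\Lambda_v/G_v]$ where the inward arrows are injective.

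If some inward arrow of a leg is not injective, then by the relations the kernel of the outermost such arrow lies in the socle. So the open substack consists of the modules with no socle on the legs, and a component $Z$ meets it if and only if $\eps_a^*(Z)=0$ for all $a\neq0$. This gives (a). The closed paths of length two at the center act as the $x_i$, so (b) is Theorem \ref{main}.

Under the hypothesis of (c), $\tilde Y$ is Lagrangian in $T^*\F$, and it is the zero fiber of the moment map. The trace of a nonempty word in the $x_i$ is an invariant function, so its Hamiltonian vector field is tangent to $\tilde Y$. Hence this function is constant on each conormal bundle, and by homogeneity it is zero there. An algebra of matrices on which the trace vanishes is nilpotent.
\end{proof}

\begin{rem}Let $k=2$. Then $x_2=-x_1$, and the cycles at $(i,j)$ act on $F^i_j$ as the polynomials in $x_i$ without constant term. By Theorem \ref{main}, $(\nu^{(i,j)})^t$ is the Jordan type of $x_i|_{F^i_j}$. So the partitions along the two legs, transposed, form two tableaux of the same shape $(\nu^0)^t$. By \cite[Theorem 4.1]{R}, these are the RSK tableaux of the relative position of the flags. The mirabolic orbits with nonzero vector are the case $k=3$, $\F^3=\PP(V)$ of part (c).\end{rem}

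\subsection{The Kerov-Kirillov-Reshetikhin Bijection}
Let $T$ be a standard tableau with $d$ boxes, and let $c_j$ be the column that contains $j$. The bijection of \cite{KKR} (usually stated for the transposed tableau) builds strings at the vertices $1,\ldots,d$ of a chain, in $d$ steps. After step $j$, the vacancy numbers are those of \eqref{vac} with $j$ added at the vertex $1$, and all coriggings are nonnegative. Step $j$ is as follows.
\begin{itemize}
\item For $a=c_j-1,\ldots,1$, select a longest string at $a$ with corigging zero that is not longer than the previously selected one. The empty string is allowed.
\item Lengthen each selected string by one, and give it corigging zero for the new vacancy numbers. Keep all the other riggings.
\end{itemize}
We let $\nu^a(T)$ be the resulting partitions.

Let $u_1,\ldots,u_d$ be the standard basis of $\C^d$ and $F_j=\langle u_1,\ldots,u_j\rangle$. Let $\mathcal V_T$ be the set of strictly upper triangular matrices $x$ such that, for all $j$, the Jordan type of $x|_{F_j}$ is the shape of the entries $1,\ldots,j$ of $T$. It is irreducible, of half the dimension of the conjugacy class of $x$, and it is dense in the orbital variety of $T$ (see \cite{Sp}, \cite{St}).

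\begin{thm}\label{kkr}Let $x\in\mathcal V_T$ be general, and let $\mathcal D_x$ be the algebra generated by $x$ and the diagonal matrices.
\begin{enumerate}[(a)]
\item For $a\geq1$, a general element of $x\,\C[x]+x^a\mathcal D_x$ acts on $\im x^a$ with Jordan type $\nu^a(T)^t$.
\item For a general diagonal matrix $D$, the columns of the Jordan type of $xD$ have lengths $\dim\ker x,\ \nu^1_1(T),\ \nu_2^1(T),\ldots$
\end{enumerate}\end{thm}
\begin{proof}
Let $\Gamma$ be the chain $1,\ldots,d$ with $d$ more vertices $w_1,\ldots,w_d$ attached to $1$. It is a star with center $1$. For $x\in\mathcal V_T$, define a module $M(x)$ with the space $\C u_j$ at $w_j$ and the space $\im x^a$ at $a$. The arrows $w_j\to1$ and $a\to a+1$ have sign $+1$ and act by $x$. The arrows $1\to w_j$ are the coordinate projections, and the arrows $a+1\to a$ are the inclusions. The relations and the nilpotency hold because $x$ is strictly upper triangular.

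The isomorphisms $M(x)\to M(x')$ are given by the diagonal matrices that conjugate $x$ to $x'$. So, with $v_a=\rk x^a$, these modules form an irreducible family in $[\Lambda_v/G_v]$ of dimension
$$\frac12\Big(d^2-\sum_{a\geq1}(v_{a-1}-v_a)^2\Big)-d=dv_1+\sum_{a\geq1}v_av_{a+1}-\sum_{a\geq1}v_a^2-d.$$
By \eqref{dim}, the family is dense in a component $Z_T$.

Let $T'$ be $T$ without the entry $d$. Up to scalars $M(x)$ has one nonzero map to $S_{w_d}$. Its kernel has one to $S_1$ if $c_d>1$, the next kernel has one to $S_2$ if $c_d>2$, and so on. This is because $x^aF_{d-1}$ has codimension one in $\im x^a$ for $a<c_d$, and codimension zero otherwise. The last kernel is $M(x|_{F_{d-1}})$. Hence
$$Z_T=f_{w_d}f_1f_2\cdots f_{c_d-1}Z_{T'} .$$

We claim that, on the chain, $\rc(Z_T)$ is the configuration of \cite{KKR} with riggings and coriggings exchanged. By induction this holds for $T'$, so the riggings of $\rc(Z_{T'})$ on the chain are nonnegative. The operator $f_{c_d-1}$ lengthens a longest string with rigging zero. When $f_a$ lengthens a string of length $\ell$, that string gets rigging $-1$, and the riggings of the strings longer than $\ell$ at $a-1$ go up by one. So $f_{a-1}$ selects a longest string of length at most $\ell$ with rigging zero, and this brings the rigging of the new string at $a$ back to zero. Finally $f_{w_d}$ creates a string of length one at $w_d$, which adds one to the vacancy numbers and the riggings at the vertex $1$. All the selected strings end with rigging zero, and the other coriggings are unchanged. This is step $d$ above, with riggings and coriggings exchanged.

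So $\nu^a(Z_T)=\nu^a(T)$. A closed path at $a$ acts as a positive power of $x$ if it stays in the chain. Otherwise it acts as $x^a$ times a word in $x$ and the coordinate projections, and the cycles at $a$ give exactly the operators in (a). So (a) follows from Theorem \ref{main}.

The combinations of closed paths of length two at $1$ act as the operators $xD$ on $\im x$. By the second part of Theorem \ref{main}, a general one has type $\nu^1(T)^t$. Since $\im xD=\im x$, this type is that of $xD$ with the first column removed, which gives (b).
\end{proof}

\begin{exa}If $T$ has rows $12$ and $34$, then $\nu^1(T)=(1,1)$. The closure of $\mathcal V_T$ is given by $x_{23}=0$ and $x_{12}x_{24}+x_{13}x_{34}=0$. The corner entry of $(xD)^2$ is $(D_2-D_3)D_4\,x_{12}x_{24}\neq0$, so $xD$ has type $(3,1)$, with columns $2,1,1$. If $T$ has rows $13$ and $24$, then $\nu^1(T)=(2)$. Here $x_{12}=x_{34}=0$ and $(xD)^2=0$, so the columns are $2,2$.\end{exa}

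\appendix
\section{An Example with Three Flags}\label{append}
Let $V$ be the exterior algebra of $\C^2$. Let $x_1$, $x_2$ be left multiplication by the two basis vectors, and let $x_3=-x_1-x_2$. Each $x_i$ lowers the flag $0\subset\im x_i\subset V$. The graph is of type $D_4$, with center $0$ and legs $1,2,3$.

The corresponding module is the projective module at the center, so its orbit is dense in a component $Z$. Its radical layers are $S_0$, then $S_1\oplus S_2\oplus S_3$, then $S_0^{\oplus2}$, then $S_1\oplus S_2\oplus S_3$, then $S_0$. Therefore
$$Z=f_0\,(f_1f_2f_3)\,f_0^2\,(f_1f_2f_3)\,f_0\,\Lambda_0 .$$
We apply Definition \ref{ops}, starting from the empty configuration.
$$\begin{array}{c|c|c}
\text{operator}&\text{strings at the center}&\text{strings on each leg}\\\hline
f_0&(1,-1)&\emptyset\\
f_1f_2f_3&(1,2)&(1,-1)\\
f_0&(1,0),\ (1,-1)&(1,0)\\
f_0&(2,-2),\ (1,0)&(1,0)\\
f_1f_2f_3&(2,1),\ (1,0)&(2,-1)\\
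f_0&(2,-1),\ (2,-1)&(2,0)
\end{array}$$
The final coriggings on the legs are zero, in agreement with Theorem \ref{flags}(a).

Since $x_1x_2\neq0$, there is a chain of length three in $V$, and counting chains as one does for two flags would suggest the Jordan type $(3,1)$. The algorithm gives instead $(\nu^0)^t=(2,2)$. This is correct, because every element $c_1x_1+c_2x_2+c_3x_1x_2$ has square zero. The type $(3,1)$ is exactly what Proposition \ref{ineq} excludes: for $\ell=1$ it would require $6\leq3+1+1$.

\end{document}
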